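\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\ax}{\langle t\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corA}{Corollary \ref{cor:main}}

\begin{document}
\title{Lamplighter Groups and the Degree of Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The subject of this paper is the probability that two elements of a large ball in a group commute. Let $G$ be a group with a finite symmetric generating set $\Sigma$, and let $B_N$ be the ball of radius $N$. The \textit{degree of commutativity} of $G$ is
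\begin{equation*}
\dc_\Sigma(G)=\limsup_{N\to\infty}\frac{|\{(g,h)\in B_N^2:\ gh=hg\}|}{|B_N|^2}.
\end{equation*}
For finite non-abelian groups it is at most $5/8$, see {\sc Gustafson}~\cite{Gu}. For infinite groups it was introduced by {\sc Antol\'in, Martino and Ventura}~\cite{AMV}, who proposed the following.

\begin{conj}
For every $G$ and $\Sigma$,
\begin{enumerate}[(i)]
\item $\dc_\Sigma(G)>0$ if and only if $G$ is virtually abelian;
\item $\dc_\Sigma(G)>5/8$ if and only if $G$ is abelian.
\end{enumerate}
\end{conj}

They proved it for hyperbolic groups, and for residually finite groups with $|B_{N+1}|/|B_N|\to1$. Graph products were treated by {\sc Valiunas}~\cite{Va}. Wreath products with $\Z$ were treated by {\sc Cox}~\cite{Co} and by {\sc de las Heras, Klopsch and Zozaya}~\cite{HKZ}. {\sc Tointon}~\cite{To} proved the analogous statement for all finitely generated groups when balls are replaced by a lazy random walk.

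We show that both parts of the conjecture are false.

\begin{thmA}
For every $\eps>0$ there is a group $G$ which maps onto a free group of rank two, together with a finite symmetric generating set and an abelian normal subgroup $\mathcal A$, such that
\begin{equation*}
\limsup_{N\to\infty}\frac{|\mathcal A\cap B_N|}{|B_N|}\ge1-\eps.
\end{equation*}
\end{thmA}

\begin{corA}
Groups which are not virtually abelian can have degree of commutativity arbitrarily close to $1$.
\end{corA}

Our construction shares a picture with the \textit{Half-Space Method} of {\sc Sava}~\cite{Sa1,Sa2}. In that method the position of a lamplighter divides the base space into two parts, one belonging to the past of the trajectory and one to its future. Sava uses this division to identify Poisson boundaries. We use a similar division to control a counting problem: we design a base space in which very few words keep past and future apart. All other words visit many lamps twice, and therefore represent few group elements. Two further themes of \cite{Sa2} have loose analogues in the count, namely cut points (due to {\sc James and Peres}~\cite{JP}) and languages with forbidden factors (see {\sc Huss, Sava and Woess}~\cite{HSW}).

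Estimating the growth of a permutational wreath product by the sets of visited lamps, the \textit{inverted orbits}, is the technique of {\sc Bartholdi and Erschler}~\cite{BE}. The only external result needed is the normal form theorem for amalgamated products.

\section*{Overview}

In \textit{Section 1} we introduce a group $Q=\langle t,s,y\rangle$ with a very sparse sequence of relations
\begin{equation*}
t^{n}\,\kappa\,t^{-n}\,\kappa'=1,
\end{equation*}
in which the \textit{keys} $\kappa,\kappa'$ have length a small multiple of $\log n$. In \textit{Section 2} we let $Q$ act on $\Z$ so that $t$ is the shift and the keys exchange the two half-lines near the origin. Along a relator, a lamplighter then meets a new lamp at each of its $2n$ steps.

In \textit{Section 3} we show that other deviations from a straight line bring the lamplighter back to lamps of its past. In \textit{Section 4} this gives a sharp bound on the growth of the lamplighter group. In \textit{Section 5} we examine the ball whose radius is the length of a relator. Among the words which spend a long time in both parities of the letter $y$, the cyclic shifts of the relator represent most elements. In \textit{Section 6} we add finitely many $\Z$-valued lamps which favour these words, and the theorem follows.

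\section{Basic Facts and Preliminaries}

This section fixes the notation and describes the group $Q$.

\paragraph{Constants and Levels.}
Put $L=1000$, $\delta=1/(20L)$ and $L'=3L/\delta$. The symbols $C,C_0,C_1$ denote absolute constants, and $K$ is an integer which is large in terms of all of them. The symbol $C_K$ denotes a constant depending only on $K$. The values of $C$ and $C_K$ may change from line to line. Logarithms are to base $2$.

Write $n_i=2^{Ki}$. The \textit{levels} are the integers $i_1=K$ and $i_{k+1}=2^{n_{i_k}}$. For $b\in\Z$ let $\lambda(b)=\lceil\log(1+|b|)\rceil$ and
\begin{equation*}
|b|_*=\min\{\lambda(b')+j_1+\dots+j_k:\ b=b'\pm n_{j_1}\pm\dots\pm n_{j_k},\ \text{all $j_l$ levels}\}.
\end{equation*}
Both functions are subadditive, and $|b|_*\le\lambda(b)\le(K+1)|b|_*$. At most $12^r$ integers satisfy $|b|_*\le r$.

\paragraph{The Group $Q$.}
Let $F$ be the free group on $t,s$. Let $E\le F$ be generated by the elements $g_i=s^it^{n_i}s^i$, where $i$ runs through the levels. Set
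\begin{equation*}
Q=\langle t,s,y\mid y^2,\ [y,g_i]\rangle=F*_E(E\times\Z/2).
\end{equation*}
Killing $y$ maps $Q$ onto $F$. With $y_j=s^jys^{-j}$, the relations read
\begin{equation}\label{eq:rel}
t^{n_i}\,y_i\,t^{-n_i}\,y_{-i}=1 .
\end{equation}
We call $y_i$ and $y_{-i}$ the \textit{$i$-keys}. The cosets $g\ax$ are \textit{lines}, and $\ax$ is the \textit{axis}.

\paragraph{Words.}
In a word $w$ over $t^{\pm1},s^{\pm1},y$, the symbols $t^{\pm1}$ are \textit{steps} and the others are \textit{letters}. A \textit{stretch} $t^a$ is a maximal factor consisting of equal steps. A \textit{reversal} is a factor $tt^{-1}$ or $t^{-1}t$. Let $\ell(w)$ be the total number of letters and reversals. With $t^a$ running through the stretches, put
\begin{equation*}
\size(w)=\#\text{letters}+\sum\lambda(a),\qquad
\|w\|=\#\text{letters}+\sum|a|_*+\max\lambda(a).
\end{equation*}
Then $\|w\|\le2\size(w)\le2(K+1)\|w\|$, and at most $C^r$ words have $\|w\|\le r$.

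An \textit{arc} of level $j$ is a stretch $t^{\pm n_j}$ followed directly by at least $j/2$ letters $s^{\pm1}$. In a freely reduced word for an element of $E$, every stretch is an arc, and it is also preceded by at least $j/2$ such letters.

A \textit{pinch} is a factor $yey$, where $e$ is a word in $s,t$ which lies in $E$. A word is \textit{reduced} if it is freely reduced and has no pinch. We use the normal form theorem as follows; see {\sc Serre}~\cite[Chapter I]{Se}. Let $f_0yf_1\cdots yf_k$ be reduced, with $f_l\in F$. Then every word for the same element contains at least $k$ letters $y$, and it has prefixes in the cosets $f_0E$, $f_0yf_1E,\dots$, $f_0y\cdots yf_{k-1}E$, in this order. In particular, a reduced word never returns to a line which it has left.

We define a reduced form $R(w)$ by reading $w$ from left to right. After appending a symbol, we delete the two letters $y$ of a pinch if one has appeared, and then reduce freely. Write
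\begin{equation*}
R(w)=t^{b(w)}R^\circ(w),
\end{equation*}
where $R^\circ(w)$ is empty or begins with a letter.

\paragraph{Flows.}
The \textit{flow} of a word assigns to each edge $\{g,gt\}$ of the Cayley graph of $Q$ the signed number of its crossings. The next lemma is analogous to the estimates for isolated components in relatively hyperbolic groups, compare {\sc Osin}~\cite{Os}.

\begin{lemma}\label{lem:flow}
Let $w$ be a word with $\ell$ letters which is trivial in $Q$. Its flow is a signed sum of indicator functions of line segments, of lengths $n_{j_1},\dots,n_{j_k}\le|w|$, where the $j_l$ are levels and $j_1+\dots+j_k\le8\ell$.
\end{lemma}

\begin{proof}
Transform $w$ into the empty word by alternating free reductions and replacements $yey\to e$ of pinches. Free reduction preserves the flow. A replacement moves each stretch $t^{\pm n_j}$ of $e$ to another line.

Follow such a stretch from its first move until it becomes adjacent to another stretch, and call this period a life. The changes of the flow during a life telescope to a difference of two segments of length $n_j$. At the start of the life, the stretch has at least $j/2$ letters $s^{\pm1}$ on each side. By its end, those on one side have all been cancelled, and we charge the life to them.

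Two lives which charge the same letter from the same side would both contain the moment at which the later one starts. At that moment both stretches would be the nearest one to the letter, so the lives coincide. Hence each letter is charged at most twice, and the levels of all lives add up to at most $4\ell$.
\end{proof}

\section{Actions on the Line}

We now construct three actions $X_+,X_-,X_0$ of $Q$ on $\Z$, each with $tx=x+1$. The two \textit{sides} of $\Z$ are $\{x<0\}$ and $\{x\ge0\}$. The \textit{default sign} is negative for $X_-$ and positive for the other two actions. From now until Section 6, $\eps$ denotes a sign.

\subsection{The Construction}

\paragraph{Symbols.}
We shall place formal symbols at distinct integers. These integers are called \textit{marked} and are identified with their symbols. There are two kinds of symbols:
\begin{itemize}
\item $\langle p,k\rangle$, where $p$ is unmarked and $k\neq0$. Its \textit{parent} is $p$.
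\item $[q,j]$, where $q$ is not of the form $[q',j]$ with the same $j$. Its \textit{parent} is $q$ and its \textit{index} is $j$.
\end{itemize}
With the convention $\langle p,0\rangle=p$, define
\begin{equation}\label{eq:act}
s^{\pm1}\langle p,k\rangle=\langle p,k\pm1\rangle,\qquad
s^{\pm1}[q,j]=[s^{\pm1}q,j\pm1],\qquad y:\ q\longleftrightarrow[q,0].
\end{equation}
For a level $i$, the symbols $[q,\eps i]$ and $[q+\eps n_i,-\eps i]$ are \textit{twins}. They are always placed together, in such a way that
\begin{equation}\label{eq:twin}
[q+\eps n_i,-\eps i]=[q,\eps i]+\eps n_i .
\end{equation}
A marked parent will always be placed before its children. So \eqref{eq:act} defines permutations $s,y$ of $\Z$, and $y_j$ exchanges $q$ with $[q,j]$. Then \eqref{eq:twin} is exactly the relation \eqref{eq:rel}, and we obtain an action of $Q$.

Call $x$ \textit{$\eps i$-crossing} if $x$ and $x+\eps n_i$ lie on different sides.

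\paragraph{Initial Placements for $X_0$.}
In $X_0$ only, some symbols are placed in advance. For each level $i$ and each sign $\eps$, put
\begin{equation*}
n=n_i,\qquad Z=\lceil n^\delta\rceil,\qquad W=[n^{1/5},n^{1/4}-1],\qquad P=10^6+3.
\end{equation*}
Choose greedily a set $U_\eps\subset\eps[10n,10n+\sqrt n\,]$ with $Z$ points in each residue class modulo $P$, in which no non-zero difference occurs twice. Let $V_\eps$ consist of the multiples of $P$ in $\eps[7n,13n]$ which are not in $U_\eps+\{0,\pm n,\pm2n\}$.

To \textit{link} $q$ to $q'$ with index $j$ means to place $[q,j]$ at $q'$, so that $y_jq=q'$. We link
\begin{enumerate}[(L1)]
\item $Z$ points of $-\eps[n+n^{2\delta},n+n^{3\delta}-1]$ to points of $-\eps W$, with index $\eps i$;
\item $Z$ points of $\eps W$ to other points of $\eps W$, with index $\eps i$;
\item the points of $U_\eps$ to points of $\eps W$, with index $-\eps i$;
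\item the points of $V_\eps$ to points of $-\eps[n/10,n/4]$, with index $\eps i$.
\end{enumerate}
Since $P\nmid n$, this can be done so that all these symbols, their twins and all their parents are distinct integers. They lie in $[-14n,14n]$. The links (L1)--(L3) occupy at most $Cn^\delta$ points, at distance at least $n^{2\delta}$ from $\{0,\pm n\}$. The links (L4) occupy at most $n/10^4$ points, at distance at least $n/10$ from $\{0,\pm n\}$.

\paragraph{Stages.}
We build finite sets $A_0=\{0\}\subset A_1\subset\cdots$, each closed under taking parents. At stage $r$, first form
\begin{equation*}
T_r=\{p+b:\ 0<|b|\le2^r,\ |b|_*\le r,\ p\in A_{r-|b|_*}\}.
\end{equation*}
Next define the \textit{images} $s^{\pm1}p$ and $yp$ of all $p\in A_{r-1}$ by \eqref{eq:act}, treating parents before children. Let $A_r$ be the closure under parents of the union of $A_{r-1}$, $T_r$ and these images.

When a required symbol has no place yet, we put it at an integer $J$, called a \textit{primary} point, subject to three rules.
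\begin{enumerate}[(P1)]
\item We have $2^{Lr}<|J|<2^{Lr+1}$. Neither $J$ nor its twin is already marked, is the parent of a symbol (the new ones included), or belongs to $A_{r-1}\cup T_r$.
\item If the symbol is $[q,\eps i]$ for a level $i$ with $2^{Lr+1}\le n_i$, the sign of $J$ is such that exactly one of $q,J$ is $\eps i$-crossing. Otherwise $J$ has the default sign.
\item We have $|cJ+x+\nu|_*>100r$ whenever $c\in\{1,2\}$, $x$ is a signed sum of at most three earlier primary points, and $\nu$ is $0$ or $\pm n_j$ for a level $j$.
\end{enumerate}

These rules can be met. Indeed,
\begin{equation*}
|A_r|\le2\Big(10|A_{r-1}|+\sum_{k\ge1}12^k|A_{r-k}|\Big),
\end{equation*}
so $|A_r|\le100^r$. In (P3), the levels $j>200r$ impose no condition, because of the size of $n_j$. Thus, apart from the initial placements, fewer than $2^{400r}$ candidates are excluded. The initial placements exclude less than half of the candidates, by the bounds on their number and position given above.

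Every integer lies in some $A_r$, so the construction is complete. Let $d(x)$ be the least $r$ with $x\in A_r$. A letter changes $d$ by at most $1$, and $t^b$ changes it by at most $\lambda(b)$. Moreover, for every word $w$,
\begin{equation}\label{eq:U}
w\cdot0\in A_{\|w\|}.
\end{equation}

\subsection{Keys and Half-Lines}

The two lemmas of this subsection hold for all three actions. Put $r_i=\delta Ki/(2L)$.

\begin{lemma}\label{lem:size}
If $x\in A_r$, then $|x|\le2^{L'r}$. If moreover $r\le r_i$ for a level $i$, then $|x|<n_i^\delta$.
\end{lemma}

\begin{proof}
Let $r\geq 1$, and let $i$ be the least level with $r\le r_i$. Let $n^-$ be $n_j$ for the preceding level $j$, or $0$ if there is none. Then $n^-\le\min\{2^{2Lr/\delta},\log i\}$. Put $m_k=(k+1)(2^{Lr+1}+20n^-)$. Since $m_r\le2^{L'r}$ and $m_r<n_i^\delta$, it suffices to show by induction that $A_k\subset[-m_k,m_k]$ for $k\le r$.

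The bound passes to $T_k$ and to primary points. It also passes to twins and initial placements of level below $i$, and to their parents. Any other marked point is an initial placement, or the twin of a primary point, of level at least $i$. Both such a point and its parent exceed $n_i^\delta$ in absolute value. It cannot be the first image to violate the bound, because the parent of an image is in $A_{k-1}$ or is an earlier image. It cannot arise as a parent either, since the parents of the other points obey the bound.
\end{proof}

\begin{lemma}\label{lem:half}
Let $i$ be a level and $x\in\Z$.
\begin{enumerate}[(a)]
\item At most one of $x$ and $y_{\eps i}x$ is $\eps i$-crossing.
\item If $|x|\le n_i^{4\delta}$, then exactly one of them is.
\item If $d(x)\le r_i-2i-1$, then $x$ and $y_{\eps i}x$ lie on different sides.
\end{enumerate}
\end{lemma}

\begin{proof}
One of the two points is a symbol of index $\eps i$, and the other is its parent. Passing to the twin does not change which of them is crossing.

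(a) For initial placements this is seen by inspection. Otherwise, either the first case of (P2) was used, or $|J|>n_i$, and then $J$ is not crossing.

(b) Both points lie in $A_r$ for some $r\le5\delta Ki$, and $2^{Lr+1}\le n_i$. So the symbol was placed by (L1) or by the first case of (P2).

(c) Both points are smaller than $n_i^\delta$ in absolute value, by Lemma \ref{lem:size}. Now apply (b).
\end{proof}

\subsection{Separation of Marked Points}

Here we consider only $X_+$ and $X_-$. For a marked point $m$, let $o(m)$ be the primary point which is $m$ or its twin, and let $\sigma(m)$ be the stage at which it was placed. Put $o(0)=\sigma(0)=0$.

The largest absolute value of an index grows by at most one per stage. Hence $|m-o(m)|_*\le\sigma(m)$ and $|m|_*\le2L\sigma(m)$. By (P3),
\begin{equation}\label{eq:sep}
|m-m'|_*>98\max\{\sigma(m),\sigma(m')\}\quad\text{if } o(m)\ne o(m').
\end{equation}
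In particular, no two marked points are adjacent.

\begin{lemma}\label{lem:anchor}
For every $p\in\Z$ there is a point $z$, marked or zero, with $\sigma(z)+|p-z|_*\le d(p)$.
\end{lemma}

\begin{proof}
Call $z$ an anchor if $z=0$, or if $z$ is marked and is an image at stage $d(z)$. Primary points are anchors. Since $\sigma(z)\le d(z)$, it suffices to find an anchor $z$ with $d(z)+|p-z|_*\le d(p)$. We use induction on $r=d(p)$, and within a stage we pass from children to parents.

The claim is clear for $p\in T_r$. An unmarked image is the parent of a point of $A_{r-1}$, so every new image is an anchor. The parent of an image is old or is itself an image.

There remains the case where $p$ is the parent of a point $m$ with $d(m)=r$ which is not an anchor. Then $m=J+\nu$ is the twin of a primary point $J$, and $p=q+\nu$, where $q\in A_{\sigma(J)}$ is the parent of $J$. The anchor found for $m$ is either $J$ or is far from $m$ by \eqref{eq:sep}. In both cases $r\ge\sigma(J)+|\nu|_*$. So the anchor found for $q$ also serves for $p$.
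\end{proof}

Call a marked point $\alpha$ \textit{$b$-exceptional} if $|\alpha+b-z|_*\le2\sigma(\alpha)$ for some $z$, marked or zero, with $o(z)\ne o(\alpha)$.

\begin{lemma}\label{lem:sidon}
Let $b\ne0$.
\begin{enumerate}[(a)]
\item At most two points are $b$-exceptional.
\item Let $\alpha$ be marked. If $\alpha$ is not $b$-exceptional, or if $b=\pm n_j$ for a level $j$, then $\alpha+b$ is unmarked or is the twin of $\alpha$.
\item If $\alpha$ is marked and not $b$-exceptional, then
\begin{equation*}
d(\alpha+b)\ge d(\alpha)+\frac{|b|_*}{10L}-2Kj,
\end{equation*}
where $j$ is the absolute value of the index if $\alpha$ has a twin, and $j=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha,\alpha'$ be exceptional, with witnesses $z,z'$, and suppose that $o(\alpha)\ne o(\alpha')$. If $o(z)\ne o(z')$, nothing cancels formally in $o(\alpha)-o(z)-o(\alpha')+o(z')$. The norm $|\cdot|_*$ of this sum is at most $8$ times the largest of the four stages, which contradicts (P3). If $o(z)=o(z')$, apply (P3) to $o(\alpha)-o(\alpha')$ with $\nu=z'-z$.

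(b) This follows from the definition and from (P3), respectively.

(c) Take $z$ from Lemma \ref{lem:anchor} for $p=\alpha+b$, and put $H=\sigma(z)+|\alpha+b-z|_*$. If $o(z)=o(\alpha)$, then $H\ge\sigma(\alpha)+|b|_*-j$. Otherwise $H>\sigma(\alpha)+|b|_*/(10L)$. For if not, then
\begin{equation*}
|b|_*\le2L\sigma(\alpha)+2LH\le4L\sigma(\alpha)+|b|_*/5 ,
\end{equation*}
whence $H\le2\sigma(\alpha)$ and $\alpha$ would be exceptional. It remains to use $\sigma(\alpha)\ge d(\alpha)-(K+1)j$.
\end{proof}

\section{Lamplighters and Half-Lines}

We define a lamplighter group over the three actions, and we locate the lamps which are visited after leaving a line.

Let $M$ be an integer, large in terms of $K$, and put $\mu=M^3$. Let $\mathcal C$ be the group of finitely supported $\Z/M$-valued configurations on $X_+\sqcup X_-\sqcup X_0$. Let $G_0\le\mathcal C\rtimes Q$ be generated by $s$, $y$ and the $\mu$ elements $\eta t$, where $\eta$ is supported on the three origins.

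A step across the edge $\{g,gt\}$ \textit{reads} the three lamps $g\cdot0$. Let $O(w)$ be the set of lamps read by $w$. Choosing the configurations $\eta$ freely, we see that $w$ \textit{represents} exactly $M^{|O(w)|}$ elements of $G_0$. These are the elements with the same image in $Q$ as $w$ and with configuration supported in $O(w)$. Put
\begin{equation*}
\loss(w)=3|w|-|O(w)|\ge3\ell(w).
\end{equation*}
The loss is invariant under inversion and does not increase on passing to a factor.

We say that $v$ \textit{begins with an $i$-key} if $R(v)=f_0y\cdots$ with $f_0\in\ax s^{\pm i}E$. This depends only on the image of $v$ in $Q$.

\begin{proposition}\label{prop:lamps}
Fix one of $X_+,X_-$. Let $v$ be a word with $\ell=\ell(v)$. Suppose that all arcs in the reduced forms of its prefixes have level at most $j_*$, and that $\Lambda$ is an integer with
\begin{equation*}
10\big(\ell+\lambda(n_{j_*})\big)\le\Lambda\le\|R^\circ(v)\|.
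\end{equation*}
Write $v=v'v''$, where $v'$ is the longest prefix with $\|R^\circ(v')\|\le\Lambda/2$.
\begin{enumerate}[(a)]
\item All prefixes longer than $v'$ have the same value of $b(\cdot)$. For each level $i$, either all or none of them begin with an $i$-key.
\item There are at least $\Lambda/8-3\ell-1-\loss(v'')$ marked points $\alpha\in A_{\Lambda+1}$ such that $b(v)+\alpha$ is read by a step of $v''$ off the axis, and
\begin{equation*}
\sigma(\alpha)\ge\Lambda/C_K-C_K\ell .
\end{equation*}
If such an $\alpha$ has an index $j$, then $|j|\le\ell$. If $|j|$ is a level $i$, then $v$ begins with an $i$-key.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The exponent $b(\cdot)$ changes only if $R^\circ$ is empty, or if the cancellation after a pinch $yey$ reaches the first stretch. In the second case the new $R^\circ$ is a suffix of $e$. The property of beginning with an $i$-key changes only when the first $y$ is appended or deleted. Just after any of these changes, all stretches of $R^\circ$ are arcs. Hence $\|R^\circ\|\le3\ell+\lambda(n_{j_*})\le\Lambda/2$ at that moment.

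(b) \emph{Step 1. Choice of the steps.} One symbol increases $\|R^\circ\|$ by at most $2$. Consider the part of $v''$ up to the first time when $\|R^\circ\|\ge\Lambda$, and omit its first symbol. It contains at least $\Lambda/4-\ell-1$ steps, in at most $\ell+1$ stretches. Each of them reads a lamp $b(v)+u\cdot0$, where $u$ is the word $R^\circ$ of a prefix and $\Lambda/2<\|u\|\le\Lambda+1$. Put $\alpha=u\cdot0$; it lies in $A_{\Lambda+1}$ by \eqref{eq:U}.

Let $t^m$ be the final stretch of $u$, with $m=0$ if $u$ ends with a letter. We keep the steps for which $m$ is unmarked. As marked points are never adjacent, at least $\Lambda/8-\ell-1$ steps remain.

\emph{Step 2. Exceptional lamps.} A \textit{context} is an initial part $ut^b$ of the reduced form of a prefix of $v$, where $t^b$ is a stretch which is followed by a letter and is not an arc. Appending a step creates no context. Appending a letter creates at most one, even when a pinch is removed, because the stretches inside a pinch are arcs. So there are at most $\ell$ contexts.

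We discard the lamps $ut^b\cdot\beta$, where $ut^b$ is a context and $\beta$ is $b$-exceptional. By Lemma \ref{lem:sidon}(a) there are at most $2\ell$ of them. At least $\Lambda/8-3\ell-1-\loss(v'')$ distinct lamps remain.

\emph{Step 3. The trajectory.} For a remaining lamp, apply its word $u$ to $0$ from right to left. We claim that the current point is marked after every letter. We also claim that whenever it has an index $j$, the part of $u$ applied since the last $y$ lies in $s^jE$.

By Lemma \ref{lem:sidon}(b), a stretch takes the current marked point to an unmarked point or to its twin. A move to the twin respects the claim, because $t^{\eps n_i}s^{\eps i}=s^{-\eps i}g_i^\eps$. A letter can lead to a parent only by undoing the preceding letter, or by applying $y$ at index $0$. Both are impossible, since $u$ is reduced. This proves the claim, and with it the statements about the index.

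Finally, we start from $d(m)\ge|m|_*/(2L)$, by Lemma \ref{lem:anchor}. At each further stretch which is not an arc we use Lemma \ref{lem:sidon}(c). A point with a twin of level $j$ is reached by at least $j/2$ consecutive letters $s^{\pm1}$, so the error terms add up to at most $C_K\ell$. Letters and arcs change $d$ by at most $C_K\ell$ in total. Therefore $d(\alpha)\ge\Lambda/C_K-C_K\ell$, and $\sigma(\alpha)\ge d(\alpha)-C_K\ell$.
\end{proof}

If there are no arcs, we allow $j_*=0$. Call a marked point \textit{high} if $2^{\sigma(\alpha)}\ge n_{j_*}$. We note three consequences of the construction.
\begin{enumerate}[(H1)]
\item An interval of length $n_{j_*}$ contains at most two high points.
\item At most $n_{j_*}^8$ marked points are not high.
\item A high point has the default sign, unless its index is $\pm i$ for a level $i>j_*$.
\end{enumerate}

\begin{lemma}\label{lem:pay}
If $\|R^\circ(v)\|\ge\Lambda\ge1$ and $|a|\ge2^{L'(\Lambda+2)}$, then $\loss(t^av)\ge\Lambda/C_K$.
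\end{lemma}

\begin{proof}
Suppose that the loss is less than a sufficiently small multiple of $\Lambda$. Let $\ell=\ell(v)\ge1$, and let $j_*$ be the largest level not exceeding $16\ell$, or $0$. Then $\lambda(n_{j_*})\le17K\ell$. So Proposition \ref{prop:lamps} applies, and all its points $\alpha$ are high.

Apply Lemma \ref{lem:flow} to $vR(v)^{-1}$. It shows that $t^av$ crosses the whole segment of the axis from $0$ to $a+b(v)$, apart from at most $16\ell$ segments of length at most $n_{j_*}$. It also shows that $|a+b(v)|\ge|a|/2$, since otherwise $v$ would retrace a large part of $t^a$.

Choose the action whose default sign is opposite to that of $a+b(v)$. By (H3) and Lemma \ref{lem:size}, the lamps $a+b(v)+\alpha$ lie in this segment. By (H1), all but $32\ell$ of them are also read on the axis. The loss is therefore at least $\Lambda/10$, a contradiction.
\end{proof}

\section{Forbidden Factors and Growth}

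The aim of this section is to show that a word of small loss, once its useless detours are removed, consists of one long stretch and little else.

A \textit{block} is a word whose image lies in $\ax$, say $t^{\Delta}$; we call $\Delta$ its \textit{displacement}. An \textit{excursion} is a block which begins with a letter and has no block as a proper non-empty prefix. Every block is a concatenation of stretches and excursions, which we call its own.

The \textit{radius} $\rho(e)$ of an excursion is the least $\rho$ such that every factor of $e$ is equal in $Q$ to a word of size at most $\rho$. Its \textit{reach} is $D(e)=2^{3L'\rho(e)}$. By \eqref{eq:U} and Lemma \ref{lem:size}, the displacement and all lamps of $e$ are less than $D(e)$ in absolute value.

\begin{definition}
A block $B$ with displacement $\Delta$ is \emph{redundant} if $\ell(B)\ge1$, $O(B)\subset O(t^\Delta)$, and its own excursions have reach at most $|B|$. A word is \emph{taut} if it has no redundant factor.
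\end{definition}

Replacing a redundant factor by $t^\Delta$ shortens a word, and every element which was represented is still represented. Hence taut words suffice for counting balls.

\begin{lemma}\label{lem:taut}
Let $w$ be taut, and let $t^a$ be its longest stretch. Then
\begin{equation*}
\size(w)\le\lambda(a)+C_K\big(\loss(w)+\|R^\circ(w)\|\big).
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1. A single block.} Let the block $B$ be a factor of $w$. The endpoints of its own stretches and excursions cut an interval of its line into \textit{gaps}. Let $\lambda_B$ be the value of $\lambda$ at the length of this interval. Let $\operatorname{rep}(B)$ be the number of steps in its own stretches, minus the number of edges which they cross. Call a gap \textit{simple} if exactly one of these stretches crosses it.

Consider two simple gaps such that neither the start nor the end of $B$ lies between them. Suppose that both are longer than the reach of every excursion with an endpoint between them. No such excursion can jump over either gap. So the path enters the region between the gaps through one of them and leaves through the other. This passage, with the two gaps included, is a redundant factor, which is impossible.

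Now fix $x\ge0$, and suppose that $k$ own excursions have $\lambda(D(e))>x$. Then at most $1+4k$ simple gaps have $\lambda>x$. For $k\ge1$, the previous paragraph gives the bound $3+2k$. For $k=0$, note that a simple gap which is not between the start and the end of $B$ must be jumped over by an excursion. Summing over $x$, we obtain
\begin{equation}\label{eq:block}
\sum_{\text{own }t^b}\lambda(b)\le\max_{\text{own }t^b}\lambda(b)+2\operatorname{rep}(B)+4\sum_{\text{own }e}\min\{\lambda(D(e)),\lambda_B\}.
\end{equation}

\emph{Step 2. The tree of blocks.} Write $w=B_0x_1B_1\cdots x_kB_k$, where the $x_l$ are letters and each block is successively taken as long as possible. These blocks lie on distinct lines. Decompose in the same way the interior of each excursion of each $B_l$, and continue recursively.

The \textit{outline} of $w$, or of an excursion, is obtained by replacing its blocks by the corresponding powers of $t$. Apply Lemma \ref{lem:flow} to the outline of each excursion, closed up along its line. Apply it also to the outline of $w$ followed by $R(w)^{-1}$. Summing the flow over each line gives
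\begin{equation*}
\sum_{B\ne B_0}\lambda(\Delta(B))+\sum_e\lambda(\Delta(e))\le C_K\big(\ell(w)+\|R^\circ(w)\|\big).
\end{equation*}
The interval of $B$ has length at most $|\Delta(B)|+2\operatorname{rep}(B)+2\sum_{\text{own }e}|\Delta(e)|$, and $\sum_B\operatorname{rep}(B)\le\loss(w)$. Therefore
\begin{equation}\label{eq:weight}
\ell(w)+\sum_{B\ne B_0}\lambda_B\le C_K\big(\loss(w)+\|R^\circ(w)\|\big).
\end{equation}

\emph{Step 3. Summation.} Let the weight of an excursion be the number of letters of its outline plus the sum of $\lambda_B$ over its blocks. Let its height be the largest total weight of a descending chain of excursions which starts with it. The radius is at most twice the height.

Sum \eqref{eq:block} over all blocks. In a block $B\ne B_0$, bound the maximum, and also the term of one highest excursion, by $\lambda_B$. Bound the term of every other excursion by $C$ times its height. These heights are attained by pairwise disjoint chains, obtained by always descending to a highest excursion of the kind just selected. So they add up to at most the total weight, and \eqref{eq:weight} finishes the proof.
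\end{proof}

\begin{theorem}\label{thm:count}
For all $p,k\ge0$, at most $C_K^{k+1}$ taut words satisfy $|w|\le p$ and $|O(w)|=3p-k$.
\end{theorem}

\begin{proof}
Let $w$ be taut. Give mass $1$ to each letter, and to each step which shares a lamp with another step. The total mass is at most $2\loss(w)$. Fix a small $\theta>0$ depending on $K$. Call a stretch \textit{quiet} if every factor which contains it, and which is made of whole stretches and letters, has mass at most $\theta$ times its size.

The stretches which are not quiet are covered by factors violating this inequality, and the cover can be chosen with multiplicity at most two. So their total size is at most $4\loss(w)/\theta$.

We claim that at most one stretch is quiet. Otherwise, after inverting $w$ if necessary, a quiet stretch $t^a$ precedes another stretch which is at least as long. Let $t^av$ be the shortest factor starting with $t^a$ for which $\size(v)=\lambda(a)$. Only its last stretch can be incomplete, and a stretch reads no lamp twice. Hence $\loss(t^av)\le6\theta\lambda(a)$.

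By Lemma \ref{lem:taut} applied to $t^av$, we have $\|R^\circ(v)\|\ge\lambda(a)/C_K$. In particular $v$ contains a letter, so the loss is positive. Lemma \ref{lem:pay} now gives $\loss(t^av)\ge\lambda(a)/C_K$, which is a contradiction for small $\theta$.

Thus, apart from one stretch, $w$ has size at most $C_Kk$. The remaining stretch is determined up to sign by $|w|$, and $p-k\le|w|\le p$.
\end{proof}

Summing $C_K^{k+1}M^{3p-k}$ over $k$, we obtain the following.

\begin{corollary}\label{cor:growth}
The ball of radius $p$ in $G_0$ has at most $C_K\mu^p$ elements. The words of length at most $p$ other than $t^{\pm p}$ represent at most $C_K\mu^p/M$ elements.
\end{corollary}

\section{Balls at the Length of a Relator}

Throughout this section, $i$ is a sufficiently large level and $j_*$ is the preceding one, so that $n_{j_*}=\log i$. Keys are $i$-keys. Put
\begin{equation*}
n=n_i,\qquad N=2n+4i+2 ,
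\end{equation*}
so that $N$ is the length of the relator \eqref{eq:rel}. Since $K$ is large, the quantities $2^{Ci}$ below are less than $n^{\delta/2}$, and the quantities $Ci$ are less than $r_i/2$.

Call $w$ \textit{efficient} if $|w|\le N$ and $|O(w)|\ge3N-15i$. Such a word has $\loss(w)\le15i$, $\ell(w)\le5i$ and $|w|\ge N-5i$.

\subsection{The Shape of an Efficient Word}

\begin{lemma}\label{lem:shape}
There are $\Lambda=C_0i$ and $T=2^{C_1i}$ with the following property. Let $t^av$ be a factor of an efficient word, with $|a|\ge T$ and $|v|\le T^2$. Then, in $Q$,
\begin{equation*}
v=t^{b_0}\kappa_1t^{b_1}\cdots\kappa_rt^{b_r}u,
\end{equation*}
where $r\le3$, the $\kappa_k$ are keys, $|b_k|\le T^3$ and $\|u\|<\Lambda$. If $v$ ends with $T$ equal steps, then $u$ is empty and $v$ has at least $2r(i-j_*)$ letters.
\end{lemma}

\begin{proof}
\emph{Step 1. Removing keys.} Suppose that $v$ begins with a key. By the identity $t^{\eps n}s^{\eps i}=s^{-\eps i}g_i^\eps$, we can write $R(v)=f_0yf_1\cdots$ with $f_0=t^{b(v)}s^{\pm i}e$ and $e\in E$. Then
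\begin{equation*}
v=t^{b(v)}y_{\pm i}\cdot s^{\pm i}ef_1\cdots ,
\end{equation*}
and the second factor has one letter $y$ fewer. Repeat this as long as possible. We get $h=t^{b_0}\kappa_1\cdots t^{b_{r-1}}\kappa_r$ such that $h^{-1}v$ does not begin with a key. Write $R(h^{-1}v)=t^{b_r}u$. The word $ht^{b_r}u$ has the least possible number of letters $y$, so it never returns to the line of any $t^{b_k}$.

Project the path of $v$ to the Cayley tree of $F$. By the normal form theorem it meets, in order, the cosets $t^{b_0+\dots+b_{k-1}}s^{\pm i}E$. For $k\le4$ all lengths involved are less than $T^3<n/10$, so only generators $g_j$ with $j\le j_*$ occur in the points met. Consequently:
\begin{itemize}
\item[$(*)$] For each key, the projected path visits a point at distance at least $i$ from the axis, in the branch beyond $t^{b_0+\dots+b_{k-1}}s^{\pm(i-j_*)}$. Consecutive branches are distinct.
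\end{itemize}
Four keys would need $7(i-j_*)>5i$ letters. Thus $r\le3$. If $u$ is empty, $(*)$ also gives the stated number of letters.

\emph{Step 2. The bound on $u$.} Suppose that $\|u\|\ge\Lambda$, and apply Proposition \ref{prop:lamps} to the word $h^{-1}v$. If $r\ge1$, the prefix $h^{-1}$ begins with a key. So by part (a), the steps in part (b) belong to $v$. In each of $X_+,X_-$ we get at least $\Lambda/8-Ci$ marked points $\alpha_r\in A_{\Lambda+1}$, of index other than $\pm i$, such that $v$ reads $h\cdot(b_r+\alpha_r)$. These readings occur off the lines of the $t^{b_k}$.

By Lemma \ref{lem:flow}, the word $t^av$ crosses all edges of the stretches
\begin{equation*}
t^{a+b_0},\ t^{b_1},\ \dots,\ t^{b_r}
\end{equation*}
of $t^aht^{b_r}$, except for at most $Ci$ segments of length at most $n_{j_*}$. As in Lemma \ref{lem:pay}, $|a+b_0|\ge T/2$. Put $c_0=a+b_0$ and $c_k=b_k$ for $k\ge1$, and define
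\begin{equation*}
\alpha_{k-1}=\kappa_k(c_k+\alpha_k),\qquad
R_k=\Lambda+1+\sum_{l>k}\big(\lambda(c_l)+2i+1\big).
\end{equation*}
Then $\alpha_k\in A_{R_k}$. Let $m$ be the largest index with $|c_m|>2^{L'R_m}$. It exists if $C_1$ is large in terms of $C_0$, and $R_m$ is at most an absolute multiple of $i$.

The point $\alpha_{k-1}$ is marked unless $c_k+\alpha_k$ has the same index as $\kappa_k$. If $c_k\ne0$, this happens for at most two marked points $\alpha_k$, by Lemma \ref{lem:sidon}. If $c_k=0$, it does not happen for the points retained so far, because adjacent keys are different and $\alpha_r$ has no index $\pm i$. Using (H2), we may therefore discard at most $i$ points and assume that all the $\alpha_k$ are high. By (H3), $\alpha_r$ has the default sign.

Choose the action whose default sign, multiplied by $(-1)^{r-m}$, is opposite to the sign of $c_m$. Each of the keys $\kappa_r,\dots,\kappa_{m+1}$ changes the side, by Lemma \ref{lem:half}(c). Hence $\alpha_k$ and $c_k+\alpha_k$ lie on different sides for some $k\ge m$. This says that our lamp also belongs to an edge of the stretch $t^{c_k}$. By (H1), that edge is really crossed, with at most $Ci$ exceptions.

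The loss is thus at least $\Lambda/8-Ci$, with $C$ independent of $C_0$. For large $C_0$ this exceeds $15i$, a contradiction.

\emph{Step 3.} Suppose that $v$ ends with $T$ equal steps. Deleting them does not change $h$. If $u$ contained a letter, its last stretch would have length at least $T/2$ either before or after the deletion. This contradicts Step 2, since $\lambda(T/2)>\Lambda$.
\end{proof}

\paragraph{The Spine.}
Let $w$ be efficient, and call its stretches of length at least $T$ \textit{long}. The factors before, between and after them have length less than $T^2/2$. Apply Lemma \ref{lem:shape} to these factors and their prefixes. For a factor between two long stretches we append the next $T$ steps, and for the initial factor we use $w^{-1}$. As $w$ has at most $5i$ letters, we obtain in $Q$
\begin{equation*}
w=u\,\widehat w\,u',\qquad
\widehat w=t^{a_0}\kappa_1\cdots\kappa_rt^{a_r},\qquad
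r\le2,\qquad\|u\|,\|u'\|\le Ci .
\end{equation*}
We call $\widehat w$ the \textit{spine}. The long stretches form $r+1$ consecutive groups, possibly empty, and the $k$-th group lies on the line of $t^{a_k}$.

On this line, a group is a path which makes jumps of total length at most $2^{Ci}$ and repeats at most $15i$ edges. So there is $S=2^{Ci}$ such that the following hold.
\begin{enumerate}[(S1)]
\item Outside its long stretches, $w$ has length at most $S$. The $k$-th group crosses all but $S$ edges of $t^{a_k}$ and has length at most $|a_k|+S$. Its backward moves and jumps have total length at most $S$.
\item Every lamp of $w$ has the form $g\cdot x$, where $|x|\le S$ and $g$ is a vertex of the current or an adjacent long stretch.
\item We have $\loss(\widehat w)\le S$ and $\big|\sum|a_k|-2n\big|\le S$.
\end{enumerate}
Put $Y=2^{L'(\lambda(2S)+2i+2)}$. Call a factor $t^a\kappa t^b$ \textit{proper} if $ab<0$ and $\kappa=y_{\eps i}$, where $\eps$ is the sign of $a$. These are the factors which occur in the relator.

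\begin{lemma}\label{lem:spine}
Let $t^a\kappa t^b$ be a factor of the spine with $|a|,|b|\ge Y$.
\begin{enumerate}[(a)]
\item We have $ab<0$. If $g$ is either endpoint of $\kappa$, the factor reads all lamps $g\cdot x$ with $|x|\le2S$.
\item If $|a|,|b|\ge n^{1/4}$, then the factor is proper and $|a|,|b|<n+n^{3\delta}$.
\item If $r=2$ and all $|a_k|\ge n^{1/4}$, then $|a_1|=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemmas \ref{lem:size} and \ref{lem:half}(c), $\kappa$ sends each $x$ with $|x|\le2S$ to a point of the other side of absolute value less than $Y$. If $ab>0$, this makes the loss exceed $S$. If $ab<0$, it gives the second statement.

(b) An improper factor reads $Z>S$ lamps of $X_0$ twice, by (L2). So does a proper factor with a stretch of length at least $n+n^{3\delta}$, by (L1).

(c) By (b) and (S3) we may assume, after inversion, that $|a_0|\ge n/3$. Let $\eps$ be the sign of $a_0$. By (L3), the last stretch reads the lamps $t^{a_0}y_{\eps i}(a_1+x)$ for $x\in U_\eps$. By (L4), such a lamp is read by the first stretch whenever $a_1+x\in V_\eps$.

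The set $a_1+U_\eps$ contains $Z$ multiples of $P$. If $a_1\notin n\Z$, at most five of them lie in $U_\eps+\{0,\pm n,\pm2n\}$. The loss would then be at least $Z-5>S$. Hence $a_1\in n\Z$, and (b) gives $|a_1|=n$.
\end{proof}

\subsection{Balanced Words}

The \textit{state} of a step is the parity of the number of letters $y$ before it. A word is \textit{balanced} if it has at least $n^{1/3}$ steps in each state.

\begin{proposition}\label{prop:balanced}
The balanced words of length at most $N$ which are non-trivial in $Q$ represent at most
\begin{equation*}
C_K\Big(\frac nM+\sqrt n\Big)\mu^{2n}
\end{equation*}
elements of $G_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to efficient words.} Let $w$ be such a word, and replace redundant factors until a taut word $w'$ is reached. Note that $M^{3N}=M^{12i+6}\mu^{2n}$. By Theorem \ref{thm:count}, the taut words of length at most $N$ which are not efficient represent at most $\mu^{2n}$ elements. So we may assume that $w'$ is efficient.

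Then $|w|-|w'|\le5i$. A replacement lowers $\ell$ by at most three times the decrease in length, so $\ell(w)\le20i$. There are at most $(10N)^{20i+2}$ such words. Those with $|O(w)|\le3N-i^3$ represent at most $\mu^{2n}$ elements, and we discard them too.

A removed excursion has reach at most $N$, so it crosses at most $N^{1/100}$ distinct edges. The loss is at most $i^3$ throughout, and there are at most $5i$ replacements. Hence each state loses fewer than $n^{1/3}/2$ steps.

It is therefore enough to consider efficient words $w$ with at least $n^{1/3}/2$ steps in each state. By (S1), the $|a_k|$ with even $k$ add up to at least $n^{1/3}/3$, and so do those with odd $k$. In particular $r\ge1$.

\emph{Step 2. The case $r=1$, or $r=2$ and $\min\{|a_0|,|a_2|\}<4Y$.} In the second case, absorb the short stretch and its key into $u$ or $u'$. We are left with a spine $t^a\kappa t^b$, and with errors which are still at most $2^{Ci}$. By Lemma \ref{lem:spine}(b) and (S3), the spine is proper, and $|a|$ and $|b|$ are within $2n^{3\delta}$ of $n$.

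Complete $\kappa$ to the closed path \eqref{eq:rel}, whose two stretches lie on the two lines of the spine. By (S1) and (S2), each lamp of $w$ is read by this closed path or has the form $g\cdot x$, where $g$ is an endpoint of one of its keys and $|x|\le n^{4\delta}$. By Lemma \ref{lem:half}(b), the closed path reads the latter lamps as well.

So the data $(u,a,\kappa,b,u')$ determine the image in $Q$ and a set of $6n$ lamps containing $O(w)$. There are at most $2^{Ci}n^{6\delta}\le\sqrt n$ choices of the data. This case contributes at most $\sqrt n\,\mu^{2n}$ elements.

\emph{Step 3. The case $r=2$ and $|a_0|,|a_2|\ge4Y$.} By Lemma \ref{lem:spine}(a), $a_0$ and $a_2$ have the same sign $\eps$, and $a_1$ has the opposite sign. Cut $w$ in the first and in the last group, at distances $c,c'\in(Y,3Y]$ from the keys. By (S1), each cut can be made in a stretch which extends for at least $4S$ further steps towards the key.

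The middle part $w_2$ of $w$ is equal in $Q$ to $m=t^{\eps c}\kappa_1t^{a_1}\kappa_2t^{\eps c'}$. By (S1), (S2) and Lemma \ref{lem:spine}(a), $O(w_2)\subset O(m)$. By $(*)$, $|w_2|\ge|m|$. So we may replace $w_2$ by $m$. We arrive at a word
\begin{equation}\label{eq:form}
w_1\cdot t^{\eps Y}\kappa_1t^{a_1}\kappa_2t^{\eps Y}\cdot w_3 ,
\end{equation}
in which $w_1$ ends with $t^\eps$ and $w_3$ begins with $t^\eps$. If $p=|w_1|$, then
\begin{equation*}
|w_3|\le p':=2n-2Y-|a_1|-p .
\end{equation*}
For fixed $(\eps,\kappa_1,\kappa_2,a_1,p)$, these words represent at most $C_K\mu^{2n}$ elements, by Corollary \ref{cor:growth}.

Suppose that one of $|a_0|,|a_2|$ is less than $n^{1/4}$. Then the other one and $|a_1|$ are within $3n^{1/4}$ of $n$, by Lemma \ref{lem:spine}(b) and (S3). Since $p$ is within $2Y$ of $|a_0|$, this leaves at most $C\sqrt n$ choices of the data.

Otherwise both keys are proper and $|a_1|=n$, which leaves at most $2n$ choices. If $w_1=t^{\eps p}$ and $w_3=t^{\eps p'}$, then \eqref{eq:form} is a cyclic shift of the relator, so it is trivial in $Q$. By the second part of Corollary \ref{cor:growth}, the remaining words represent at most $C_K\mu^{2n}/M$ elements for each choice.
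\end{proof}

\section{The Degree of Commutativity}

It remains to make the unbalanced words negligible.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a group $G$ which maps onto a free group of rank two, together with a finite symmetric generating set and an abelian normal subgroup $\mathcal A$, such that
\begin{equation*}
\limsup_{N\to\infty}\frac{|\mathcal A\cap B_N|}{|B_N|}\ge1-\eps.
\end{equation*}
\end{theorem}

\begin{proof}
Put $D=\lceil18(\log M)/K\rceil$. Let $Q$ act on $\Z^D\oplus\Z^D$ so that $y$ exchanges the two summands, while $s$ and $t$ act trivially. Let
\begin{equation*}
G\le(\mathcal C\oplus\Z^D\oplus\Z^D)\rtimes Q
\end{equation*}
be generated by $s$, $y$ and the elements $(\eta,z,0)t$, where $\eta$ is supported on the three origins and $z\in\{0,1\}^D$. These elements and their inverses form the generating set. The kernel $\mathcal A$ of $G\to Q$ is abelian, and $G$ maps onto $G_0$ and onto $F$. Let $i$, $n$ and $N$ be as in Section 5.

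\emph{Elements of $\mathcal A$.} By Lemma \ref{lem:half}(a), the relator reads a set $O$ of $6n$ lamps. Its cyclic shift $t^{n-k}y_it^{-n}y_{-i}t^k$ reads $O-k$. In each of the three actions, $O$ contains $[0,n-1]$, so it meets every residue class modulo $k$ when $1\le k\le n$. Hence $|O\setminus(O-k)|\ge3k$.

Each of the shifts with $0\le k<n$ therefore represents at least
\begin{equation*}
\mu^{2n}\Big(1-2\sum_{k\ge1}\mu^{-k}\Big)\ge\frac{\mu^{2n}}2
\end{equation*}
elements of $G_0$ which no other one represents. Each shift has $n$ steps in each state, and so gives $(n+1)^{2D}$ values in $\Z^D\oplus\Z^D$. Thus
\begin{equation}\label{eq:lower}
|\mathcal A\cap B_N|\ge\tfrac12\,n^{2D+1}\mu^{2n}.
\end{equation}

\emph{The other elements.} By Proposition \ref{prop:balanced}, the balanced words give at most
\begin{equation*}
C_K\Big(\frac nM+\sqrt n\Big)\mu^{2n}(5n)^{2D}
\end{equation*}
elements of $B_N\setminus\mathcal A$. For an unbalanced word, one of the two components in $\Z^D$ has all its coordinates less than $n^{1/3}$ in absolute value. By Corollary \ref{cor:growth}, these words give at most
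\begin{equation*}
C_K\,\mu^N\cdot2(5n)^D(3n^{1/3})^D=O\big(n^{2D}\mu^{2n}\big)
\end{equation*}
elements as $i\to\infty$. Here we used $\mu^{N-2n}=M^{12i+6}\le M^6n^{2D/3}$.

Comparing with \eqref{eq:lower}, and using $25^D\le25\sqrt M$, we obtain
\begin{equation*}
\limsup_{i\to\infty}\frac{|B_N\setminus\mathcal A|}{|\mathcal A\cap B_N|}\le\frac{C_K\,25^D}{M}\le\frac{C_K}{\sqrt M}.
\end{equation*}
The constant $C_K$ does not depend on $M$, so the right-hand side is less than $\eps$ for large $M$.
\end{proof}

\begin{corollary}\label{cor:main}
Groups which are not virtually abelian can have degree of commutativity arbitrarily close to $1$.
\end{corollary}

\begin{proof}
The group $G$ has a non-abelian free quotient, so it is not virtually abelian. Any two elements of $\mathcal A$ commute, so its degree of commutativity is at least $(1-\eps)^2$.
\end{proof}

\section{Open Problems}

Our estimates concern a very sparse sequence of radii, and each of these radii comes from a relation of its own. This leaves two natural questions.

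\medskip\noindent
\textbf{Question 1:} Is the conjecture true if the upper limit in the definition of $\dc_\Sigma(G)$ is replaced by a lower limit?

\medskip\noindent
\textbf{Question 2:} Is it true for finitely presented groups, or for amenable groups?

\end{document}
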